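# Arbitrary networks in time-multiplexed delay systems with an optimal number of delays

Claude

*Autonomous unpublished manuscript*

## Abstract

A single nonlinear element with delayed feedback can act as $N$ coupled maps, one in each time slot. In existing designs that use every slot, arbitrary topology costs $2N-1$ modulated delays, even for sparse networks. We show that $O(d\log(2N/d))$ delays connected in cascade suffice for all networks with at most $dN$ links. The hardware is the same for all these networks, the weights are arbitrary, and hubs are allowed. The dynamics is reproduced exactly, with no reduction in update rate. For maximum degree $\Delta$, fewer than $10\Delta\lceil\log_2N\rceil$ delays are enough. We also prove that order $d\log(N/d)$ is necessary for almost every network with $2\le d\le N/4$ when the gains are nonnegative or have a fixed number of levels, even if the hardware is designed for that one network. For fixed $d$, the existing parallel arrangement needs at least order $N^{1-1/d}$ delays, while the optimum among feedforward arrangements with arbitrary real gains is of order $\log N$.

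**Time multiplexing lets one physical oscillator play the part of every node in a network. The links must still be built, and the usual method gives each time separation between two nodes its own delay line. An irregular network contains many different separations, so the apparatus grows rapidly with the network even if each node has only three neighbors. Here a signal instead reaches its destination through a short sequence of shared delays. For sparse networks the number of delays then grows only logarithmically with the number of nodes, and the loop runs as fast as before. We determine the number of delays required, up to a constant factor, from sparse to dense networks.**

## I. Introduction

The space-time interpretation of delayed feedback [1] turns one dynamical system into many virtual nodes. It has been used to build reservoir computers [2] and to observe chimera states [3], at first in networks with the symmetry of a ring. Hart, Schmadel, Murphy, and Roy [4,5] removed this restriction by placing a time-dependent filter in an optoelectronic loop. Their system realizes any network of $N$ identical maps and updates it at the rate $F_s/N$, where $F_s$ is the clock rate.

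This flexibility has a cost. A link from slot $j$ to slot $i$ of the next round needs a delay of $N+i-j$ slots, so arbitrary topology calls for $2N-1$ different delays. In Ref. 4 they are supplied by a digital shift register. In an analog or optical system, each needs a delay line or tap and a modulator.

Later designs have a similar cost. Stelzer and Yanchuk [6] and Stelzer *et al.* [7] emulate arbitrary recurrent and deep networks with $2N-1$ modulated loops. With fewer loops, their weights are confined to a few diagonals of the coupling matrix, which Ref. 7 identifies as an obstacle to training sparse networks. The optical Ising machine of Marandi *et al.* [8] calls for $N-1$ delay lines. Other designs use a fixed number of loops and build up the matrix over successive round trips [9–11], taking of order $N$ round trips in general. In either approach, the number of modulators times the number of slots per update is of order $N^2$.

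Here we show that every network with at most $dN$ links can be run at the full rate $F_s/N$ on one fixed arrangement of $O(d\log(2N/d))$ modulated delays. For sparse networks this is an exponential reduction. We also prove lower bounds that match it.

The construction draws on switching theory. Beneš networks [12], including those of arbitrary size [13], permute signals in logarithmically many stages. Their time-domain versions permute time slots with logarithmically many fiber delays [14], and optical routers of optimal complexity are also known [15]. Copying, permuting, and summing is a standard way to apply a sparse matrix with a spatial circuit [16,17]. Treating short delays directly and long delays in blocks is familiar from audio convolution [18].

These tools do not by themselves give our result. A time-domain Beneš network has a lag longer than $N$ slots, which would slow a feedback loop. Hubs overload individual slots, and $d$ separate permutations cost order $d\log N$, which is too much for dense networks. Our contributions are to overcome these three difficulties and to prove optimality.

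We proceed from the simplest case to the general one. Section II defines the hardware, and Sec. III treats networks with one link per node. Section IV extends the construction to bounded degree, to hubs, and to dense networks. Section V gives the lower bounds. The work is entirely theoretical.

## II. A single loop with modulated delays

We wish to realize the coupled maps

$$
x_i[n+1]=\sum_{j}W_{ij}\,I(x_j[n]),\qquad i,j=0,\dots,N-1. \tag{1}
$$

In Ref. 4, $W=\beta\,\mathrm{Id}+\sigma A$ and $I(x)=\sin^2(x+\delta)$, but our constructions work for any $I$ and any real $W$. A *link* is a nonzero off-diagonal entry of $W$, and the set of links is the *topology*. An undirected edge counts as two links.

In slot $k$, the nonlinear element receives $x[k]$ and emits $u[k]=I(x[k])$. A linear filter produces $x$ from $u$. The filter consists of *wires*, including an input wire carrying $u$ and an output wire carrying $x$, joined by $M$ *branches*. Branch $e$ starts at a wire $o(e)$ and has a fixed integer delay $\tau_e\ge0$ and a modulated gain $g_e[k]$. Every wire $w$ other than the input carries

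$$
y_w[k]=\sum_{e\text{ ending at }w}g_e[k]\;y_{o(e)}[k-\tau_e]. \tag{2}
$$

Any cycle of branches must have positive total delay. We count all branches, including those with zero delay, so $M$ bounds both the number of delay lines and the number of modulators.

The wires, branches, and delays form the *layout*, and the gains form the *program*. A layout is *feedforward* if it has no cycles. It is *parallel* if every branch runs directly from input to output, as in Refs. 4, 6, and 7.

By linearity, $x[k]=\sum_{k'}h(k,k')u[k']$. The response $h(k,k')$ is the sum, over all paths from the input at time $k'$ to the output at time $k$, of the product of the gains along the path. A path is *open* if all its gains are nonzero. A program is *cancellation-free* if $h(k,k')\ne0$ whenever an open path exists. Programs with nonnegative gains, such as those acting on optical intensities, have this property.

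We divide time into frames of $N$ slots. The filter *realizes* $W$ if the nodes can be numbered so that

$$
h\big(N(n+1)+i,\;Nn+j\big)=W_{ij} \tag{3}
$$

and all other values of $h$ vanish. Then $x_i[n]=x[Nn+i]$ obeys Eq. (1) exactly, with one update per frame. The initial condition is loaded by prescribing $x$ during the first frame.

The diagonal of $W$ takes a single branch of delay $N$ with gain $W_{ii}$ in slot $i$. It therefore remains to realize the links.

## III. One link per node

The basic component handles a *weighted matching*, by which we mean a matrix with at most one nonzero entry in each row and column.

Call a layout a *processor of size $S$ and lag $\Lambda$* for a class of $S\times S$ matrices if it can do the following. Given start times at least $S$ apart, and a matrix $P$ of the class for each start time $k_0$, it can be programmed so that

$$
h(k_0+\Lambda+i,\;k_0+j)=P_{ij},\qquad 0\le i,j<S,
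$$

with no other response. Connecting processors of the same size in series multiplies their matrices and adds their lags. Connecting processors of the same size and lag in parallel adds their matrices. Our programs are assembled separately for each start time, so a periodic task gives a periodic program.

**Lemma 1.** *Let $S\ge2$ and $m=\lceil\log_2S\rceil$. There is a feedforward processor of size $S$ and lag $S$ for weighted matchings that has $10m-6$ branches.*

We call this processor a *router*. By adding links of weight zero, we may assume that the matching is a permutation. Let $s_0(e)$ and $t_0(e)$ be the column and row of link $e$.

We first construct, for $j=1,\dots,m-1$, bijections $s_j,t_j$ from the links to $\{0,\dots,S-1\}$ such that

$$
s_j\equiv t_j \pmod{2^j},\qquad s_j-s_{j-1},\;\;t_j-t_{j-1}\in\{0,\pm2^{j-1}\}. \tag{4}
$$

This step is the classical Beneš argument [12,13]. Suppose that $s_j$ and $t_j$ have been found, and fix a residue $0\le c<2^j$. The links with $s_j\equiv c$ are also the links with $t_j\equiv c$. List the positions $c,c+2^j,\dots$ below $S$, and pair the first with the second, the third with the fourth, and so on. Join two links by an $s$-edge if their positions $s_j$ are paired, and by a $t$-edge if their positions $t_j$ are paired.

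Each link meets at most one edge of each kind. The components are therefore even cycles and, if the number of positions is odd, one path. This path runs from the link without an $s$-edge to the link without a $t$-edge. Its edges alternate in kind, so their number is even, possibly zero. We can thus color the links 0 and 1 so that joined links differ and both ends of the path have color 0.

For both $s$ and $t$, give the first position of each pair to its link of color 0 and the second to its link of color 1. An unpaired position keeps its link. A link of color $\gamma$ now has $s_{j+1}\equiv t_{j+1}\equiv c+\gamma2^j \pmod{2^{j+1}}$, which completes the induction.

The router has wires $a_0,\dots,a_{m-1}$ and $z_0,\dots,z_{m-1}$, with input $a_0$ and output $z_0$. Its branches are:

- for each $j\le m-2$, three from $a_j$ to $a_{j+1}$ and three from $z_{j+1}$ to $z_j$, with delays $0$, $2^j$, and $2^{j+1}$;
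- for each $j\le m-1$, four *shortcuts* from $a_j$ to $z_j$, whose delays are the four integers in $[1,4\cdot2^j]$ congruent to $S+2$ modulo $2^j$.

The total is $6(m-1)+4m=10m-6$.

For each link, we reserve wire $a_j$ at time $k_0+s_j+(2^j-1)$ and wire $z_j$ at time $k_0+S+t_j-(2^j-1)$. By Eq. (4), the steps from $a_j$ to $a_{j+1}$ and from $z_{j+1}$ to $z_j$ each take $0$, $2^j$, or $2^{j+1}$ slots, so the necessary branches exist. The time between the two reservations at level $j$ is

$$
r_j=S+t_j-s_j-2^{j+1}+2\equiv S+2\pmod{2^j}. \tag{5}
$$

At high levels $r_j$ may be negative, and such a link must cross over earlier. Since $r_0\ge1$, there is a largest $J\le m-1$ with $r_J\ge1$. If $J<m-1$, then $r_J\le r_{J+1}+4\cdot2^J\le4\cdot2^J$. If $J=m-1$, then $r_J\le2S+1-2^m\le4\cdot2^J$. In both cases $r_J$ is the delay of one of the shortcuts at level $J$.

We send the link along

$$
a_0\to\cdots\to a_J\to z_J\to\cdots\to z_0 .
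$$

At the appropriate times, the gain of its shortcut equals its weight and the gains of its other branches equal 1. All unused gains are zero.

Because $s_j$ and $t_j$ are bijections, no two links reserve the same wire at the same time. Different start times do not conflict either, since on each wire their reservations lie in disjoint windows of $S$ slots. The paths are therefore disjoint and the response is exactly $P$, which proves the lemma. Every path has positive delay, so the router can be placed in the feedback loop.

## IV. Complex networks with few delays

We now combine routers to obtain the main result.

**Theorem 1.** *There is an absolute constant $C$ with the following property. For every $N\ge2$ and $1\le d\le N$, one feedforward layout with*

$$
M\le C\,d\log_2(2N/d) \tag{6}
$$

*realizes every $N$-node network with at most $dN$ links and arbitrary real weights. The programs have period $N$ and are cancellation-free.*

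In each construction below, every link is carried by exactly one open path, and there are no other open paths apart from those of the diagonal. This gives the last assertion.

### A. Networks of bounded degree

Suppose that every node has at most $\Delta$ incoming and $\Delta$ outgoing links. König's theorem [19] states that the edges of a bipartite multigraph of maximum degree $\Delta$ can be divided into $\Delta$ matchings. We give each matching a router of size $N$ and connect the routers in parallel. With the diagonal included, this realizes $W$ with

$$
M=\Delta\big(10\lceil\log_2N\rceil-6\big)+1. \tag{7}
$$

For $\Delta=3$, the comparison with the parallel layout is as follows.

| Nodes $N$ | Parallel layout, $2N-1$ | Eq. (7) |
|---|---|---|
| 128 | 255 | 193 |
| 1 024 | 2 047 | 283 |
| 131 072 | 262 143 | 493 |

Any numbering of the nodes works here, so the topology and weights may change in every frame. The delayed coupling used in Ref. 4 needs one more branch, of delay $\tau_cN$, in front of the routers.

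This layout also has a smaller worst-case sensitivity to imperfect modulators. Suppose that $|W_{ij}|\le1$ and $|u|\le1$, and that every gain, including each nominal zero, is wrong by at most $\epsilon$. In the parallel layout the error in $x$ can reach $(2N-1)\epsilon$.

In a router, each wire has at most seven incoming branches, and at most one of them is nominally nonzero at a time. If the errors on all earlier wires are at most $\xi$, the error on the next is at most $\xi+7\epsilon(1+\xi)$. There are $2m-1$ wires after the input, where $m=\lceil\log_2N\rceil$. Hence the error in $x$ is at most

$$
\Delta\big[(1+7\epsilon)^{2m-1}-1\big]+\epsilon, \tag{8}
$$

which is $O(\Delta m\epsilon)$ when $m\epsilon\le1$.

### B. Hubs in sparse networks

In a heterogeneous network the maximum degree may be far larger than $d$. We deal with this by letting a hub send and receive during the slots of neighboring nodes.

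Two more components are needed. Given disjoint intervals of at most $2^m$ slots, a *spreader* copies the signal in the first slot of each interval to all slots of that interval. It is a chain of $m$ stages, and stage $j=0,\dots,m-1$ has two branches, of delays $0$ and $2^j$. Consider an interval of length $\ell$, and measure arrival times from its start. The first branch has gain 1 at times below $\min(2^j,\ell)$. The second has gain 1 at times in $[2^j,\min(2^{j+1},\ell))$. All other gains are zero. Each stage doubles the number of copies until the interval is full.

Reversing the branches and the direction of time gives a *collector*, which sums the signals in each interval into its last slot. Each component has $2m$ branches.

Now put $\Delta=\lceil4d\rceil$ and $m=\lceil\log_2N\rceil$. For each node $v$, let

$$
p_v=\lfloor \deg^{\rm out}(v)/\Delta\rfloor,\qquad q_v=\lfloor \deg^{\rm in}(v)/\Delta\rfloor ,
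$$

and call $v$ a *hub* if $p_v+q_v\ge1$. Then

$$
\sum_{\rm hubs}(q_v+1+p_v)\le2\sum_v(p_v+q_v)\le\frac{4dN}{\Delta}\le N. \tag{9}
$$

We can therefore give the hubs disjoint intervals within the frame, such that hub $v$ has $q_v$ slots of its interval before its own slot and $p_v$ after it. The other nodes fill all remaining slots, including those inside these intervals.

One spreader copies the output of each hub $v$ to its own slot and the next $p_v$ slots. We divide the outgoing links of $v$ among these slots, at most $\Delta$ to a slot. Likewise, we divide its incoming links among its own slot and the preceding $q_v$ slots, and one collector sums them and delivers the result to $x$. Every other node sends and receives in its own slot.

A slot now serves at most one hub and one other node, so it sends and receives at most $2\Delta$ links. Every link still runs from one frame to the next. By König's theorem, $2\Delta$ routers can carry all of them.

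Two branches of zero delay in front of each router select either $u$ or the spreader as the source in each slot. Two behind it select either $x$ or the collector as the destination. Since $\Delta\ge4$, the total is

$$
M=2\Delta(10m-2)+4m+1\le21\,\lceil4d\rceil\,\lceil\log_2N\rceil. \tag{10}
$$

Only the program and the numbering of the nodes depend on the network. If $d\le N^{4/5}$, then $\log_2N\le5\log_2(N/d)$, so Eq. (10) proves Theorem 1 in this range.

### C. Large networks with many links

For denser networks we must replace $\log N$ by $\log(2N/d)$. We do this by routing within small blocks of the matrix. We first build two processors whose lags are longer than their sizes.

**Lemma 2.** *For $S\ge2$, there is a feedforward processor of size $S$ and lag $3S$, with $O(\log S)$ branches, for all matrices with at most $S$ nonzero entries.*

This is the usual copy, permute, and sum procedure [16,17]. List the nonzero entries column by column. A router moves each input to the first position of its column in this list, and a spreader copies it to the other positions of that column. A second router applies the weights and rearranges the list row by row. A collector sums each row, and a third router moves the sums to their output slots. The three routers give the lag $3S$.

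**Lemma 3.** *Let $2\le B\le T$ be powers of two. There is a feedforward processor of size $T$ and lag $6T$, with*

$$
O\big((T/B)\log B+\log^2T\big)
$$

*branches, for all matrices with at most $T^2/B$ nonzero entries.*

To prove this, permute the rows and the columns independently and uniformly at random, and cut the matrix into $B\times B$ blocks. Fix a nonzero entry. Another entry in its row or column lands in the same block with probability at most $B/T$. Any other entry does so with probability at most $(B/T)^2$. The expected number of other nonzero entries in its block is therefore at most

$$
2T\,\frac BT+\frac{T^2}{B}\,\frac{B^2}{T^2}=3B .
$$

By Markov's inequality, with probability at least $1/2$ its block contains at most $7B$ nonzero entries. Call such blocks *light*. Some choice of the two permutations then places at least half of all nonzero entries in light blocks.

The following module applies the entries in light blocks. A router of size $T$ permutes the inputs. For each integer $\ell$ with $|\ell|<T/B$, seven processors of size $B$ from Lemma 2 act in parallel on the light blocks whose block row exceeds their block column by $\ell$. These blocks have start times at least $B$ apart, so they can share the seven processors.

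A fixed delay of $4T+(\ell-3)B>0$ follows these processors. The result for block row $P$ then begins at time $k_0+5T+PB$, for every $\ell$. We add the results, and a second router of size $T$ restores the order of the rows. The module has lag $6T$ and $O((T/B)\log B+\log T)$ branches.

At most $T^2/(2B)$ entries remain. We treat them with a second module, in parallel with the first and with block size $2B$, and continue in this way. At block size $T$ there is a single block with at most $T$ entries, and nothing is left over. There are at most $\log_2T$ modules, and

$$
\sum_{r\ge0}\frac{T}{2^rB}\log_2(2^rB)=O\big((T/B)\log B\big),
$$

which proves the lemma.

We now finish the proof of Theorem 1. If $d>N/8$, or if $N$ is below an absolute constant, the parallel layout already satisfies Eq. (6). We may thus assume that $N$ is large and $N^{4/5}<d\le N/8$. Choose powers of two with

$$
\frac d2<T\le d,\qquad \frac{N}{8d}<B\le\frac{N}{4d}.
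$$

Then $2\le B\le T$.

Number the nodes at random and cut the matrix of links into $T\times T$ *tiles*, padding the last row and column of tiles with zeros. The number $X$ of links in a given tile has mean at most $\mu=2dT^2/N$. Exchanging two nodes changes $X$ by at most $4T$.

We use the bounded-difference inequality for random permutations [20]. If a transposition changes $X$ by at most $c$, then $\Pr(X\ge\mathbb EX+t)\le\exp(-t^2/(2Nc^2))$. It gives

$$
\Pr(X\ge2\mu)\le\exp\!\Big(-\frac{d^2T^2}{8N^3}\Big)\le\exp\!\big(-N^{1/5}/32\big). \tag{11}
$$

There are at most $N^2$ tiles. For large $N$, some numbering therefore leaves at most $2\mu\le T^2/B$ links in every tile.

The tile in row $P$ and column $Q$ must be applied with lag $\Lambda=N+(P-Q)T$. There are two cases.

If $\Lambda<6T$, every link in the tile has a delay between $1$ and $7T-1$. One parallel bank of $7T-1$ branches carries the links of all such tiles.

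If $\Lambda\ge6T$, we use Lemma 3 followed by a fixed delay $\Lambda-6T$. Tiles with the same $P-Q$ share one processor. The last column of tiles receives a separate set of processors, because its padding may overlap the next frame. The start times in each processor are then at least $T$ apart, as required.

There are $O(N/T)$ processors in all, so

$$
M=O\Big(\frac NB\log B+\frac NT\log^2T+T\Big)=O\big(d\log(2N/d)\big). \tag{12}
$$

Here we used $(N/T)\log^2T=O(N^{1/5}\log^2N)=O(d)$. The layout depends only on $N$ and $d$, and Theorem 1 is proved.

## V. Lower limits on the number of delays

We next ask whether a different design could do better. The bounds below allow the layout and the numbering of the nodes to be chosen for the particular network. They do not assume that the program is periodic.

**Theorem 2.** *Let $2\le d\le N/4$, and draw a topology uniformly from those with exactly $dN$ links. With probability tending to 1 as $N\to\infty$, every filter that realizes this topology, with any nonzero link weights, satisfies the following.*

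*(a) If its program is cancellation-free, then*

$$
M>\frac d7\,\log_2\frac{N-1}{d}. \tag{13}
$$

*If instead its gains lie in a prescribed set of $2^b$ numbers, $b\ge1$, the same bound holds with $7b$ in place of $7$.*

*(b) If its layout is parallel, then $M>(N-1)(8N)^{-1/d}$.*

*(c) If its layout is feedforward, then $M>(1-1/d)\log_2N-3$.*

Part (a) matches Theorem 1 up to a constant factor. Parts (b) and (c) place no restriction on the gains.

### A. Intensity modulation and finite resolution

We prove part (a) by a counting argument of the kind introduced by Shannon for telephone exchanges [21]. We also allow slower operation, with the nodes occupying $N$ distinct slots in a frame of length $L\ge N$. The bound then holds for $ML/N$, so slowing the loop cannot reduce the product of hardware and time below this order.

Put $f=d\log_2((N-1)/d)$. The number of topologies is

$$
\binom{N(N-1)}{dN}\ge2^{Nf}.
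$$

Because $f$ is concave in $d$, its values at $d=2$ and $d=N/4$ show that $f\ge(2-o(1))\log_2N$ throughout the range. Also $f\le N$.

The response from frame 0 to frame 1 involves only the $2ML$ gains at times $0\le k<2L$. Given the layout and the slots of the nodes, the topology is determined by $b$ bits for each of these gains. In the cancellation-free case we take $b=1$, since it is enough to know which gains vanish.

Let $Y=Nf/(7b)$, and consider filters with $ML\le Y$. There are at most $Y^2$ pairs $(M,L)$, and each has $M\le f$ and $L\le N^2$. All delays of $2L$ or more are equivalent for this response. There are thus at most $[(2M+2)^2(2L+1)]^M=2^{o(Nf)}$ layouts to consider. The nodes can be placed in at most $2^LN!$ ways.

The base-2 logarithm of the number of topologies that these filters realize is therefore at most

$$
(2b+1)Y+N\log_2N+o(Nf)\le\Big(\frac37+\frac12+o(1)\Big)Nf .
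$$

Since $3/7+1/2<1$, they form a vanishing fraction of all topologies. This proves part (a).

### B. Parallel and feedforward layouts

For parts (b) and (c), we show that a typical network needs many different total delays, however its nodes are numbered. The argument is a simple directed counterpart of a result of Alon *et al.* [22] on sums along the edges of random regular graphs.

Fix a numbering and a set of at most $D\le N-1$ delays in $\{1,\dots,2N-1\}$. At most $DN$ ordered pairs of nodes have their delay $N+i-j$ in this set. The probability that all links lie among these pairs is at most $(D/(N-1))^{dN}$. Summing over numberings and sets gives at most

$$
N!\,4^N\Big(\frac{D}{N-1}\Big)^{dN}\le\Big[4N\Big(\frac{D}{N-1}\Big)^{d}\Big]^N .
$$

This is at most $2^{-N}$ for $D=(N-1)(8N)^{-1/d}$. With probability at least $1-2^{-N}$, every numbering therefore requires more than $D$ distinct delays.

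A parallel layout supplies at most $M$ delays, which proves part (b). In a feedforward layout a path uses each branch at most once, so there are at most $2^M$ total delays. Hence $M>\log_2D\ge(1-1/d)\log_2N-3$, which proves part (c).

### C. Recirculating layouts with arbitrary gains

A layout with cycles can produce many delays from a few branches, and signed gains allow paths to cancel. Even these two freedoms together save at most a factor of order $\log\log N$ on bounded-degree expander networks.

**Theorem 3.** *Suppose that all in-degrees and out-degrees are at most $\Delta$, and that every set of between $N/2$ and $2N/3$ nodes sends at least $\eta N$ links to its complement, where $\eta>0$. Any filter that realizes the network satisfies*

$$
\big(1+4\Delta^2M/\eta\big)^M\ge N. \tag{14}
$$

*For fixed $\Delta$ and $\eta$, it follows that $M\ge(1-o(1))\log N/\log\log N$.*

Random regular graphs of any fixed degree $\Delta\ge3$ satisfy the hypothesis for some $\eta>0$, with probability tending to 1 [23]. The proof combines the pigeonhole method used for abelian Cayley graphs [24] with the bound on rank by cut size used for linear circuits [25].

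Let $K=\lfloor4\Delta^2M/\eta\rfloor+1$, and suppose that $K^M<N$. Divide the $M$-dimensional unit torus into $K^M$ equal boxes. Two of the $N$ points $(\nu\tau_e/N)_e$, $\nu=0,\dots,N-1$, lie in the same box. Taking their difference gives an integer $1\le\nu<N$ such that every $\nu\tau_e/N$ is within $1/K$ of an integer.

Color slot $k$ red if the fractional part of $\nu k/N$ is less than $1/2$, and blue otherwise. The coloring has period $N$, so it also colors the nodes. In one frame the fractional part takes each of the values $0,1/q,\dots,(q-1)/q$ equally often, where $q=N/\gcd(\nu,N)\ge2$. The fraction of red nodes is thus $\lceil q/2\rceil/q$, which lies between $1/2$ and $2/3$.

A branch shifts these $q$ values cyclically by fewer than $q/K$ places. It therefore leads from a red slot to a blue slot at most $N/K$ times per frame. In frames 0 and 1 there are at most $2MN/K$ such crossings in total.

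Every path from a red input in frame 0 to a blue output in frame 1 has a first crossing, and the paths with a given first crossing contribute a matrix of rank at most one. The submatrix $W'$ of links from red to blue nodes therefore has

$$
\operatorname{rank}W'\le 2MN/K. \tag{15}
$$

On the other hand, $W'$ has at least $\eta N$ nonzero entries. Choose one, say $W'_{ij}$. Discard all entries in the columns where row $i$ is nonzero and in the rows where column $j$ is nonzero, and repeat. Each step removes at most $2\Delta^2$ nonzero entries. The rows and columns of the chosen entries form a nonsingular diagonal submatrix, so

$$
\operatorname{rank}W'\ge\eta N/(2\Delta^2).
$$

Together with Eq. (15), this gives $K\le4\Delta^2M/\eta$, a contradiction. Hence $K^M\ge N$, and Eq. (14) follows.

## VI. Conclusions

We have shown that a single nonlinear element and $O(d\log(2N/d))$ modulated delays can run any network of $N$ maps with at most $dN$ links at the rate $F_s/N$. This keeps the identical nodes, reconfigurability, and speed of Ref. 4, and for sparse networks it replaces linear growth of the coupling hardware by logarithmic growth. Since Eq. (1) is reproduced exactly, its cluster states, chimeras, and their stability are unchanged. The same filters can supply the feedback term in the continuous-time systems of Refs. 6 and 7, because gains that are constant within each slot act in the same way at every instant of that slot.

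The order of the bound is optimal for $d\ge2$ when the gains are cancellation-free or have a fixed number of levels. For arbitrary real gains and fixed $d\ge2$, it is optimal among feedforward layouts. For bounded degree, it is within a factor of order $\log\log N$ of the optimum among all layouts. We have not determined whether cancellations between gains of unlimited precision can reduce the cost when $d$ grows with $N$.

Our count concerns hardware built from fixed delays and does not apply to addressable digital memory. The constants are not optimized, and for small or dense networks the parallel layout remains cheaper. A signal also passes through a logarithmic number of modulators instead of one. We have bounded the effect of gain errors for networks of bounded degree, but an optical implementation would also have to account for insertion loss, amplifier noise, and the transit time of each modulator.
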